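\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\title{Approximation Schemes for Clustering under Symmetric Norms\\ in Low Highway Dimension and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In graphs of low highway dimension, $k$-Median and $k$-Means have polynomial-time approximation schemes (PTASs) [Feldmann and Saulpic, JCSS 2021]. We ask which other objectives do, among all symmetric norms of the vector of client distances. The known approximation schemes for general norms take time exponential in $k$ [Abbasi et al., FOCS 2023].

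We show that Facility Location with arbitrary opening costs has a PTAS for \emph{every} symmetric norm, and that so does $k$-clustering if $(1+\eps)k$ centers are allowed. With only $k$ centers, we give a PTAS for every norm that contains no large copy of $\ell_\infty$ on disjoint blocks of coordinates. These results hold for bounded highway dimension, for bounded doubling dimension, and in minor-free graphs. We also show that an obstruction of this kind makes the problem hard at constant highway dimension. For Ordered $k$-Median the two bounds match up to a polynomial in the exponent and quasi-polynomial factors, for all weight vectors.
\end{abstract}

\section{Introduction}

A set of centers determines a vector of distances, one for each client, and a clustering objective is a way to measure this vector. The sum gives \textsc{$k$-Median}, the Euclidean length gives \textsc{$k$-Means}, and the maximum gives \textsc{$k$-Center}. When placing services in a transportation network one often wants something in between, such as the average travel time of the worst-served tenth of the population. All of these are \emph{symmetric norms}, that is, norms invariant under permutations and sign changes of the coordinates.

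Transportation networks are commonly modelled by graphs of low highway dimension~\cite{AFGW}. We use the following form of this notion.

\begin{definition}\label{def:hd}
An edge-weighted graph has \emph{$\eps$-highway dimension} at most $h$ if for every vertex $v$ and every $r>0$ there is a set $H(v,r)$ of at most $h$ vertices with the following property. Whenever $\dist(u,z)>r$ and $\dist(v,u)+\dist(u,z)\le4r$, some $x\in H(v,r)$ satisfies
\[\dist(u,x)+\dist(x,z)\le(1+\eps)\dist(u,z).\]
A graph class has \emph{bounded highway dimension} if for every $\eps>0$ one value of $h$ works for all its members.
\end{definition}

Every shortest path between such $u$ and $z$ stays within distance $4r$ of $v$. So this condition follows from the original definition~\cite{AFGW}, from the one in~\cite{FFKP,FS}, and from the relaxed definition of Feldmann and Filtser~\cite{FF}. In particular it holds in all doubling metrics.

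Feldmann and Saulpic~\cite{FS} gave a PTAS in graphs of low highway dimension for the $\ell_p$-norm with fixed integer $p$. This paper asks which property of the objective makes such a scheme possible.

\subsection{Our results}

An instance consists of a connected graph on a vertex set $V$ with positive edge lengths, facilities $F\subseteq V$ with opening costs $w_f\ge0$, a list $C$ of clients, and a symmetric norm $N$ on $\mathbb R^C$. Each client sits at a vertex, and several may share one. The norm is given by an evaluation oracle. We write $n$ for the input size. For non-empty $S\subseteq F$, let
\[S_v=\dist(v,S),\qquad \cost(S)=N\big((S_v)_{v\in C}\big),\qquad w(S)=\sum_{f\in S}w_f .\]
\textsc{Min-Norm Facility Location} minimizes $w(S)+\cost(S)$. \textsc{Min-Norm $k$-Clustering} minimizes $\cost(S)$ subject to $|S|\le k$. Our algorithms are randomized and succeed with high probability.

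The first result makes no assumption on the norm.

\begin{theorem}\label{thm:all}
Fix $\eps>0$ and a graph class that has bounded highway dimension or excludes a minor. For every symmetric norm and every feasible budget $W$, one can compute in polynomial time a set $S$ with
\[w(S)\le(1+\eps)W\qquad\text{and}\qquad\cost(S)\le(1+\eps)\min\{\cost(O):w(O)\le W\}.\]
In particular, \textsc{Min-Norm Facility Location} has a PTAS.
\end{theorem}

Whether the extra centers can be avoided depends on the norm. The \emph{$\ell_\infty$-index} $m(N)$ is the largest number of non-negative vectors with disjoint supports, each of norm at least $1$, whose sum has norm at most $2$.

\begin{theorem}\label{thm:k}
Fix $\eps>0$ and a class of bounded highway dimension. Given $m\ge m(N)$, a $(1+\eps)$-approximation for \textsc{Min-Norm $k$-Clustering}, with at most $k$ centers, can be computed in time $n^{(m+1)^{O(1)}}$. On a class that excludes a minor, it can be computed in polynomial time for every fixed $m$.
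\end{theorem}

The $\ell_p$-norm has index at most $2^p$, so this includes the objectives of~\cite{FS}. An Orlicz norm whose function satisfies $\psi(2t)\le D\psi(t)$ has index at most $D$. The average of the worst $\alpha$-fraction of the distances has index $O(1/\alpha)$.

For the converse, let $\varphi(\ell)$ be the norm of a $0/1$-vector with $\ell$ ones. The \emph{plateau length} $\pi(N)$ is the largest integer $\pi$ such that $\varphi(\pi\ell)\le2\varphi(\ell)$ for some integer $1\le\ell\le|C|/\pi$. This is the index restricted to blocks that are constant and of equal size.

\begin{theorem}\label{thm:hard}
Let $N_1,N_2,\dots$ be symmetric norms, with $N_j$ on $\mathbb R^j$, that can be evaluated in polynomial time. Consider approximating \textsc{Min-Norm $k$-Clustering} for these norms within a factor less than $3/2$, on graphs of constant highway dimension and constant doubling dimension.
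\begin{enumerate}
\item If $\pi(N_j)\ge j^{\Omega(1)}$, this is NP-hard.
\item If $\pi(N_j)\ge(\log j)^{\omega(1)}$, it cannot be done in quasi-polynomial time unless the Exponential Time Hypothesis (ETH) fails.
\end{enumerate}
Both statements hold for the definitions of highway dimension in~\cite{AFGW,FS} as well.
\end{theorem}

In \textsc{Ordered $k$-Median}, the norm is an \emph{ordered norm}: a sum of the distances in decreasing order, with non-increasing weights. These norms satisfy $\pi\le m\le4(\pi+1)^2$ (Lemma~\ref{lem:index}). For bounded highway dimension we therefore get the following classification.
\begin{center}
\begin{tabular}{ll}
plateau length & \textsc{Ordered $k$-Median}\\\hline
bounded & PTAS\\
polylogarithmic & quasi-polynomial approximation scheme\\
super-polylogarithmic & no quasi-polynomial scheme, under ETH\\
polynomial & NP-hard to approximate below $3/2$
\end{tabular}
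\end{center}
For example, the weights $i^{-\beta}$ admit a PTAS for every fixed $0\le\beta<1$, and are NP-hard to approximate for $\beta\ge1$. For arbitrary symmetric norms we only prove $\pi\le m\le(\pi+1)^{O(\log\log n)}$, so a gap between the two theorems remains there.

\subsection{Related work}

\subparagraph*{On clustering problems.}
In general metrics, Byrka, Sornat and Spoerhase~\cite{BSS} gave a constant-factor approximation for \textsc{Ordered $k$-Median}, and Chakrabarty and Swamy~\cite{CS} gave one for all symmetric norms. Approximation schemes for $\ell_p$-objectives are known in doubling metrics~\cite{FRS,CFS} and in minor-free graphs~\cite{CKM}; see~\cite{CKSS} for nearly tight running times in Euclidean space. \textsc{Facility Location} with arbitrary opening costs has a PTAS in planar graphs~\cite{CPP}, where \textsc{$k$-Center} also has a bicriteria scheme~\cite{FKS}.

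The closest work on general norms is by Abbasi et al.~\cite{Abbasi}, extended to minor-free graphs in~\cite{BP}. It gives a $(1+\eps)$-approximation for every monotone norm, symmetric or not, in time exponential in $k$. To our knowledge, no scheme for general symmetric norms with unbounded $k$ was known, even in the Euclidean plane.

\subparagraph*{On highway dimension.}
Feldmann, Fung, K\"onemann and Post~\cite{FFKP} embedded these graphs into graphs of polylogarithmic treewidth, which yields quasi-polynomial schemes. The PTAS of~\cite{FS} combines their structure theory with the framework of~\cite{CFS}. Feldmann and Filtser~\cite{FF} introduced approximate hubs into the definition and obtained a PTAS for TSP. For the hardness of \textsc{$k$-Center} in low highway dimension, see~\cite{Feldmann}.

\subsection{Our techniques}

A general norm is not a sum over clients. A dynamic program therefore has to count, for each of $\Theta(\log n)$ distance scales, the clients served at that scale. This gives quasi-polynomially many states even on trees. We split the scales into windows and solve the windows independently.

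\subparagraph*{On a single window.}
Within one window we use the following structure. It is a variant of Dvo\v r\'ak's overlays~\cite{Dvorak} and of the clan embeddings of Filtser and Le~\cite{FL}.

\begin{definition}
An \emph{$(r_0,r)$-overlay} of width $t$ consists of:
\begin{itemize}
\item a set of \emph{hubs}, each located at a vertex, with a tree decomposition into bags of at most $t$ hubs (the bags containing a given hub form a subtree);
\item for every vertex $z$, a number $\mu(z)\ge1$ of \emph{copies}, one of which is its \emph{home copy};
\item for every copy, a \emph{label}, which is a subset of some bag.
\end{itemize}
Whenever $\dist(u,z)\le r$, the label of the home copy of $u$ and the label of some copy of $z$ must share a hub $x$ with
\[\dist(u,x)+\dist(x,z)\le(1+\eps)\dist(u,z)+r_0 .\]
\end{definition}

\begin{lemma}\label{lem:overlay}
Let $0<r_0<r$ and $0<\delta\le1$. In time $n^{O(t)}$ one can sample an $(r_0,r)$-overlay of width $t$ with $\E\,\mu(z)\le1+\delta$ for every vertex $z$.
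\begin{enumerate}
\item For bounded highway dimension, $t=\big((2+\log(r/r_0))/\delta\big)^{O(1)}$.
\item For an excluded minor, $t$ is bounded by a function of $r/r_0$ and $\delta$.
\end{enumerate}
\end{lemma}

\subparagraph*{On separating the windows.}
One center can serve clients at every scale, so the windows interact. We remove this interaction with \emph{refunds}. Each window must leave a center near every point of a reference solution $L$, even where the optimum has none. The next, coarser window may remove such a center, and it receives a refund that does not depend on what the finer window did. For the optimum, these temporary centers and their refunds cancel exactly. The distances to temporary centers form a geometric series that is small compared with the real distances, client by client. This is why the argument works for every norm.

As in~\cite{CFS,FS}, the optimum must first be adapted to the random decomposition by adding a few centers of $L$. To stay within $k$ centers we follow~\cite{CFS} and delete a few others. Each client is then harmed with small probability, but these events can be strongly correlated. A bounded $\ell_\infty$-index makes such noise negligible.

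\subsection{Outline}

Section~\ref{sec:prelim} collects facts about norms and highway dimension. Section~\ref{sec:decomp} proves Lemma~\ref{lem:overlay}. Section~\ref{sec:alg} proves Theorems~\ref{thm:all} and~\ref{thm:k}, and uses the graph class only through that lemma. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\eps\le1/100$ is sufficiently small, and we aim for a ratio of $1+O(\eps)$. Constants in error terms are absolute. Constants in widths and running times may depend on $\eps$ and on the graph class. The closed ball of radius $r$ around $v$ is $B(v,r)$. For a set $S$ of centers, $S(v)$ is a fixed center of $S$ closest to $v$.

\subparagraph*{On symmetric norms.}
A symmetric norm is monotone on non-negative vectors. We use the classical majorization principle~\cite[Chapter IV]{Bhatia}: if $y,y'\ge0$ and for every $\ell$ the sum of the $\ell$ largest entries of $y$ is at most that of $y'$, then $N(y)\le N(y')$.

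\begin{lemma}\label{lem:noise}
Let $m\ge m(N)$. There is $\eta=(m+1)^{-O(\log(1/\eps))}$ with the following property. If $y\ge0$ and $\xi\in\{0,1\}^C$ is random with $\Pr[\xi_v=1]\le\eta$ for all $v$, then the coordinatewise product $\xi y$ satisfies $\E\,N(\xi y)\le4\eps N(y)$.
\end{lemma}
\begin{proof}
Let $s=\lceil\log_2(1/\eps)\rceil$, $j=\lceil(m+1)^s/\eps\rceil$ and $\eta=1/(2j)$. Take independent copies $\xi^1,\dots,\xi^j$ of $\xi$, and put $y^i=y\,\xi^i\prod_{l\ne i}(1-\xi^l)$. These vectors have disjoint supports and sum to at most $y$. By a union bound, $\E[y^i\mid\xi^i]\ge\xi^iy/2$ in every coordinate. Jensen's inequality gives $\E\,N(y^i)\ge\E\,N(\xi y)/2$.

Any $m+1$ disjointly supported non-negative vectors of norm at least $\alpha>0$ have a sum of norm more than $2\alpha$. Hence $(m+1)^s$ such vectors have a sum of norm more than $2^s\alpha$. So for $y\neq0$, fewer than $(m+1)^s$ of the $y^i$ have norm at least $2^{-s}N(y)$, and
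\[\sum_iN(y^i)\le\big((m+1)^s+j2^{-s}\big)N(y)\le2\eps jN(y).\]
Taking expectations proves the claim.
\end{proof}

\begin{lemma}\label{lem:index}
Every symmetric norm satisfies $\pi\le m\le(\pi+1)^{O(\log\log n)}$, where $\pi=\pi(N)$ and $m=m(N)$. Every ordered norm satisfies $m\le4(\pi+1)^2$.
\end{lemma}
\begin{proof}
The bound $\pi\le m$ is immediate. Let $y^1,\dots,y^m$ witness the index, and let $y$ be their sum. Let $\ell_i(t)$ and $\ell(t)$ count the entries of $y^i$ and of $y$ that exceed $t$. Fix an integer $j\ge1$. Fewer than $(\pi+1)^j$ of the numbers $\ell_i(t)$ exceed $\ell(t)/(\pi+1)^j$. The others satisfy $\varphi(\ell_i(t))\le2^{-j}\varphi(\ell(t))$, by the definition of $\pi$. Writing each $y^i$ as the integral of its level sets, we obtain
\[m\le\sum_iN(y^i)\le\sum_i\int_0^\infty\varphi(\ell_i(t))\,dt\le\big((\pi+1)^j+m2^{-j}\big)\int_0^\infty\varphi(\ell(t))\,dt .\]
For an ordered norm the last integral equals $N(y)\le2$, and we take $j=2$. In general the integrand is at most $\min\{|C|\varphi(1),N(y)/t\}$, and it vanishes for $t>N(y)/\varphi(1)$. So the integral is at most $2(1+\ln|C|)$, and we take the least $j$ with $2^j\ge4(1+\ln|C|)$.
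\end{proof}

\subparagraph*{On highway dimension.}
Let $h\ge2$ bound the $\eps$-highway dimension. The sets $H(v,r)$ can be found by exhaustive search in time $n^{O(h)}$. An \emph{$s$-component} is a connected component of the graph on $V$ that joins all pairs at distance at most $s$. Above scale $s$, these components behave like doubling metrics, much as the hub sets of~\cite{FFKP} do.

\begin{lemma}\label{lem:growth}
Let $X$ be an $s$-component, $v\in V$, and $\rho\ge\rho'\ge2.5s$. Then one can efficiently cover $X\cap B(v,\rho)$ by $h^{\lceil\log_{10/9}(\rho/\rho')\rceil}$ balls of radius $\rho'$.
\end{lemma}
\begin{proof}
It suffices to find a cover by $h$ balls of radius $0.9\rho$ and to iterate. Put $r=(\rho+s)/3$. If $X\subseteq B(u,r)$ for some $u$, one ball suffices. Otherwise, walking inside $X$ from any $u\in X\cap B(v,\rho)$, we reach a vertex $z$ with $r<\dist(u,z)\le r+s$. Then $\dist(v,u)+\dist(u,z)\le\rho+r+s=4r$. So $u$ is within distance $1.01(r+s)\le0.9\rho$ of $H(v,r)$.
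\end{proof}

\section{Decomposing the graph}\label{sec:decomp}

\begin{proof}[Proof of Lemma~\ref{lem:overlay} for bounded highway dimension]
Let $s_j=0.9^jr$ for $0\le j\le J$, where $J$ is least with $5s_J\le r_0$. Put $\delta'=\delta/(2J+2)$ and $M=h^{18}$. For each $j$ independently, we build a partition $\mathcal P_j$ of $V$ and a hub set for each part. Write $s=s_j$ and $R=5M^2s/\delta'$.

\emph{The partition.} In each $s$-component $X$, take a maximal set of points with pairwise distances more than $R$, and order it arbitrarily. Choose $\rho\in[R,2R]$ uniformly. Assign each point of $X$ to the first chosen point within distance $\rho$.

Let $z\in X$, so that $B(z,s)\subseteq X$. By Lemma~\ref{lem:growth}, $X\cap B(z,3R)$ is covered by $M$ balls of radius $R/2$, and so it contains at most $M$ chosen points. Thus $B(z,s)$ meets at most $M$ parts. It meets more than one only if $\rho$ is within $s$ of the distance from $z$ to one of these points, which has probability at most $2Ms/R$. The expected number of parts meeting $B(z,s)$ is therefore at most $1+2M^2s/R\le1+\delta'$.

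\emph{The hub sets.} By Lemma~\ref{lem:growth}, each part $A$ is covered by $(R/s)^{O(\log h)}$ balls of radius $2.5s$. For the center $v$ of each of these balls, put $v$ and $H(v,0.9s)$ into a set $H_j(A)$. Let $u\in A$ and $\dist(u,z)\le s$. If $\dist(u,z)>0.9s$, then Definition~\ref{def:hd} applies, because $2.5s+s\le4\cdot0.9s$. It gives a route from $u$ to $z$ through $H_j(A)$ of length at most $(1+\eps)\dist(u,z)$. In any case, a ball center gives a route of length at most $\dist(u,z)+5s$.

\emph{The overlay.} The copies of $z$ are the sequences $(A_0,\dots,A_J)$ in which each $A_j\in\mathcal P_j$ meets $B(z,s_j)$. The home copy is the sequence of parts containing $z$. By independence,
\[\E\,\mu(z)\le(1+\delta')^{J+1}\le1+\delta .\]
For every prefix $(A_0,\dots,A_j)$ of such a sequence, create one hub at each vertex of $H_j(A_j)$. The prefixes form a tree. The bag of a prefix consists of its own hubs and those of its ancestors, and the label of a copy is the bag of its sequence. The width $t$ is as claimed, and each vertex has at most $n^{J+1}\le n^t$ copies.

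Finally, let $\dist(u,z)\le r$, and let $j\le J$ be largest with $\dist(u,z)\le s_j$. The parts $A_0,\dots,A_j$ containing $u$ form a prefix of some copy of $z$. One of the hubs of this prefix is as required: use the first route above if $j<J$, and the second if $j=J$.
\end{proof}

For an excluded minor we combine two published results. Both constructions take polynomial time, and their constants depend on the minor.
\begin{itemize}
\item \emph{Shortcut partitions}~\cite{CCLMST}. For every $\Delta>0$, an edge-weighted minor-free graph has a partition into connected clusters of diameter at most $\Delta$ with the following property. Let $\Gamma$ be the graph obtained by contracting the clusters. For all vertices $u,z$, their clusters are joined in $\Gamma$ by a path with $O(\lceil\dist(u,z)/\Delta\rceil)$ edges that uses only clusters meeting a shortest $u$--$z$ path.
\item \emph{Thin systems of overlays}~\cite{Dvorak}. For all $\kappa$ and $\delta>0$ there is $t'$ with the following property. For every minor-free graph $\Gamma$ one can sample a graph $\Gamma'$ of treewidth at most $t'$ and a homomorphism $\Gamma'\to\Gamma$. Every vertex of $\Gamma$ has at most $1+\delta$ preimages in expectation. It also has a \emph{home} preimage, from which every walk of at most $\kappa$ edges starting at that vertex lifts to $\Gamma'$.
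\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:overlay} for an excluded minor]
Apply the first result with $\Delta=r_0/2$. Apply the second to the minor $\Gamma$, where $\kappa=O(r/r_0)$ bounds the number of edges needed for pairs at distance at most $r$. The copies of $z$ are the preimages of its cluster, and the home copy is the home preimage. The hubs are the vertices of $\Gamma'$, each located at an arbitrary vertex of its cluster.

Root a tree decomposition of $\Gamma'$. A \emph{step} leads from a vertex $x$ to any member of the topmost bag containing $x$. The label of $x$ consists of the at most $(t'+1)^\kappa$ vertices reachable in at most $\kappa$ steps. Replace every bag by the union of the labels of its members. This is again a tree decomposition, since the two ends of a step share a bag.

Let $\dist(u,z)\le r$. Lift the path between their clusters to a walk from the home copy of $u$ to a copy of $z$. Let $x^*$ be a vertex of this walk whose topmost bag is highest. For any other vertex $x$ of the walk, the topmost bag of $x$ meets every walk from a neighbor of $x$ to $x^*$. So one step from $x$ makes progress along the walk towards $x^*$, and $x^*$ lies in the labels of both ends. Its cluster meets a shortest $u$--$z$ path, so the detour through $x^*$ is at most $2\Delta=r_0$.
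\end{proof}

\section{The algorithm}\label{sec:alg}

The algorithm repeatedly improves a reference solution $L$ with $\cost(L)>0$. It has a parameter $0<\delta\le1/3$. One round consists of the following steps.
\begin{enumerate}
\item Cut the distance scales into windows at random gaps.
\item Sample an overlay for each window.
\item For each window, compute a cheapest plan for every histogram of distances.
\item Combine the plans into a list of solutions, and keep the best one within the budget.
\end{enumerate}
We first define plans, then show that good plans exist, and finally compute them.

\subsection{Separating the scales}

\subparagraph*{Gaps and anchors.}
Let $K=\lceil\delta^{-2}\rceil$, and choose $\sigma\in\{0,\dots,K-1\}$ uniformly. Put
\[a_i=a_*\,\eps^{-3(\sigma+iK)},\qquad c_i=a_i/\eps,\qquad b_i=a_i/\eps^2 .\]
Here $a_*$ is fixed so that $a_*\eps^{-3K}$ is half the smallest positive distance. Let $I$ be least such that $a_I$ is at least the diameter. \emph{Gap $i$} is the interval $[a_i,b_i]$. Any fixed number lies in a gap with probability at most $1/K\le\delta^2$. For $1\le i\le I$, \emph{window $i$} reaches from gap $i-1$ to gap $i$.

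The \emph{anchors} $A_i\subseteq L$ form a maximal set with pairwise distances more than $a_i$. In particular $A_0=L$. An anchor $q\in A_i$ is
\begin{itemize}
\item \emph{isolated} if no center of $L$ has a distance from $q$ in $(a_i,b_i]$;
\item \emph{lonely} if no center of $L$ has a distance from $q$ in $(a_i,b_{i+1}]$.
\end{itemize}
We choose $A_{i+1}$ so that it contains the lonely anchors of $A_i$. They are isolated there too. Note that an isolated anchor of $A_i$ is more than $b_i$ away from all other anchors of $A_i$. For each client $v$ we fix an anchor $q_i(v)\in A_i$ within distance $a_i$ of $L(v)$.

\subparagraph*{Overlays and zones.}
For window $i$, sample an $(a_{i-1},3c_i)$-overlay whose copy numbers satisfy $\E\,\mu_i(z)\le1+\delta^2$. We modify it as follows.

The \emph{zone} of an isolated anchor $q\in A_i$ is $B(q,b_i/3)$. Zones are disjoint. Give each zone, and also the set of remaining vertices, a private replica of the hubs and bags. Then add a hub located at $q$ to all labels and bags of the zone of $q$. The width grows by one.

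The overlay guarantee still holds for pairs $u,z$ with $\dist(u,L)\le c_i$ and $\dist(u,z)\le3c_i$. Indeed, for an isolated $q$, these two vertices are either both within distance $4c_i+a_i$ of $q$, or both at distance more than $b_i-4c_i$. So no zone separates them.

\subparagraph*{Plans.}
An anchor $q\in A_{i-1}$ is \emph{optional} if it is lonely, or if it is isolated and $\mu_i(q)=1$. Otherwise it is \emph{fixed}. Its \emph{refund} is the least opening cost of a facility in $B(q,2a_{i-1})$.

A \emph{plan} for window $i$ \emph{buys} some copies of facilities, and \emph{keeps} or \emph{drops} each optional anchor of $A_{i-1}$. Its \emph{balance} is the opening cost of the bought copies, each paid separately, minus the refunds of the dropped anchors.

The plan gives every vertex $u$ an \emph{estimate} $e(u)$. This is the least of the following values, where $x$ ranges over the label of the home copy of $u$:
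\begin{itemize}
\item $\dist(u,x)+\dist(x,f)$, if $x$ is in the label of a bought copy of $f$;
\item $\dist(u,x)+\dist(x,q)+2a_{i-1}$, if $x$ is in the label of the home copy of a kept anchor $q$;
\item $\dist(u,q)+2a_{i-1}$, if $q$ is a fixed anchor.
\end{itemize}

The plan \emph{charges} two kinds of clients $v$, each at a vertex $u$:
\begin{itemize}
\item \emph{new} clients, which have $c_{i-1}<L_v\le c_i$; here $u=v$;
\item \emph{displaced} clients, which have $L_v\le c_{i-1}$ and whose anchor $q_{i-1}(v)$ is dropped; here $u=q_{i-1}(v)$, so $\dist(v,u)\le2c_{i-1}$.
\end{itemize}
The charge is $\max\{a_{i-1},\dist(v,u)+e(u)\}$, rounded up to a power of $1+\eps$. The plan is \emph{feasible} if all its charges are at most $3c_i$ and $e(q)\le2a_i$ for all $q\in A_i$.

Nothing in this definition refers to the plans of other windows. Nevertheless, any feasible plans fit together.

\begin{lemma}\label{lem:sound}
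From a feasible plan for each window, with total balance $\beta$, one can compute a set $S$ with $w(S)\le w(L)+\beta$. Each distance $S_v$ is at most the last charge of $v$, and is $0$ if $v$ is never charged.
\end{lemma}
\begin{proof}
Let $T_0=L$. To obtain $T_i$ from $T_{i-1}$, remove all centers within distance $2a_{i-1}$ of a dropped anchor, and then add the bought facilities. Put $S=T_I$.

We show by induction that every anchor of $A_i$ has a center of $T_i$ within distance $2a_i$. This is clear for $i=0$. Dropped anchors are isolated, so every kept or fixed anchor of $A_{i-1}$ retains its center. Hence $\dist(u,T_i)\le e(u)$ for all $u$, and feasibility completes the induction.

The balls of radius $2a_{i-1}$ around dropped anchors are disjoint. Each contains a center of $T_{i-1}$, which costs at least the refund. So $w(T_i)-w(T_{i-1})$ is at most the balance of plan $i$.

If $v$ is charged in window $i$, then $\dist(v,T_i)$ is at most its charge. Now suppose that $L_v\le c_{i-1}$ and that $v$ is not charged in window $i$. Its closest center in $T_{i-1}$ is within distance $2c_{i-1}$ of $v$, and so within $4c_{i-1}$ of $q_{i-1}(v)$. That anchor is not dropped, so it is more than $b_{i-1}$ away from all dropped anchors. Hence the center survives, and $\dist(v,T_i)\le\dist(v,T_{i-1})$. Every client with $L_v>0$ is new in some window, and the other clients start at distance $0$. The claim follows.
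\end{proof}

\subsection{Approximating the distances}

Let $O'\subseteq F$ be non-empty. An anchor $q\in A_i$ is \emph{near} if $\dist(q,O')\le a_i$. It is \emph{far} if $\dist(q,O')>b_i$ and $q$ is optional in window $i+1$. We call $O'$ \emph{aligned} if every anchor of $A_0,\dots,A_I$ is near or far. The anchors of $A_I$ are always near.

The \emph{multiplicity} of a facility $o$ is $\nu(o)=1$ if $o\in L$, and otherwise
\[\nu(o)=\sum_{i\,:\;a_{i-1}<\dist(o,L)\le3c_i}\mu_i(o).\]
The sum has one term, or possibly two if $\dist(o,L)$ lies in a gap. Hence
\begin{equation}\label{eq:nu}
\nu(o)\ge1\qquad\text{and}\qquad\E\,\nu(o)\le(1+\delta^2)^2\le1+\delta .
\end{equation}

\begin{lemma}\label{lem:complete}
If $O'$ is aligned, then there are feasible plans whose total balance $\beta$ satisfies $w(L)+\beta=\sum_{o\in O'}\nu(o)w_o$, and in which the sum $Y_v$ of all charges of a client $v$ satisfies
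\[Y_v\le O'_v+O(\eps)(O'_v+L_v).\]
\end{lemma}
\begin{proof}
The plan for window $i$ does three things.
\begin{itemize}
\item It drops exactly the far anchors of $A_{i-1}$.
\item It buys all copies of every $o\in O'$ with $a_{i-1}<\dist(o,L)\le3c_i$.
\item For every far anchor $q\in A_i$, it buys one copy of a cheapest facility in $B(q,2a_i)$. We call this a \emph{temporary center}.
\end{itemize}

\emph{Balance.} The cost of each temporary center is refunded exactly in the next window. The far anchors of $A_0$ are the centers of $L\setminus O'$, and their refunds are their own opening costs. This gives the formula for $\beta$.

\emph{Estimates.} We claim that in window $i$,
\begin{equation}\label{eq:est}
e(u)\le(1+\eps)\dist(u,O')+6a_{i-1}\qquad\text{if }\dist(u,L)\le c_i\text{ and }\dist(u,O')\le2c_i .
\end{equation}
Let $o=O'(u)$, so $\dist(o,L)\le3c_i$. If $\dist(o,L)>a_{i-1}$, then all copies of $o$ are bought, and the overlay gives~\eqref{eq:est}. Otherwise some $q\in A_{i-1}$ is within distance $2a_{i-1}$ of $o$. This anchor is not far, so it is fixed or kept. If it is fixed, use it directly. If it is lonely, then $u$ lies in its zone, and we use the hub at $q$. In the remaining case the home copy is the only copy of $q$, and the overlay applies. In each case $e(u)\le(1+\eps)\dist(u,q)+3a_{i-1}$, which gives~\eqref{eq:est}.

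A near anchor $q\in A_i$ has $e(q)\le2a_i$ by~\eqref{eq:est}. A far anchor $q\in A_i$ is isolated, and the hub at $q$ connects its zone to its temporary center. Thus
\begin{equation}\label{eq:far}
e(u)\le\dist(u,q)+2a_i\qquad\text{for all $u$ in the zone of a far anchor }q\in A_i .
\end{equation}
In particular $e(q)\le2a_i$ here too.

\emph{Charges.} Suppose that $v$ is charged at $u$ in window $i$. Then $\dist(u,L)\le c_i$, so some $q\in A_i$ is within distance $c_i+a_i$ of $u$.

Suppose that $q$ is far. By~\eqref{eq:far} the charge is at most $3c_i$, while $O'_v\ge b_i/2=c_i/(2\eps)$. The $c_i$ grow geometrically, so all charges of $v$ of this kind sum to $O(\eps)O'_v$.

Suppose that $q$ is near. Then $\dist(u,O')\le2c_i$, and by~\eqref{eq:est} the charge is at most
\[(1+\eps)\big((1+\eps)\dist(u,O')+6a_{i-1}+\dist(v,u)\big)\le3c_i .\]
For a new client, $u=v$ and $a_{i-1}<\eps L_v$. For a displaced client, $O'_v\ge b_{i-1}/2$, so $a_{i-1}$ and $\dist(v,u)$ are both $O(\eps)O'_v$. Either way the charge is at most $O'_v+O(\eps)(O'_v+L_v)$. It is also the last charge of $v$: we have $O'_v\le3c_i$, whereas a client displaced in a later window has $O'_v\ge b_i/2$. So there is at most one charge of this kind.

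We have also seen that every charge in window $i$ is at most $3c_i$. Hence the plans are feasible.
\end{proof}

Any solution can be aligned by adding a few centers of $L$. The set $P$ below is used only in the analysis.

\begin{lemma}\label{lem:align}
For every non-empty $O\subseteq F$ there is a random set $P\subseteq L$ with $\Pr[f\in P]\le7\delta$ for all $f\in L$, such that $O'$ is aligned whenever
\[P\subseteq O'\subseteq O\cup L\qquad\text{and}\qquad O(f)\in O'\ \text{ for all }f\in L\setminus O' .\]
\end{lemma}
\begin{proof}
Let $P_0$ contain each center of $L$ independently with probability $\delta$. The \emph{critical distances} of $f\in L$ are $\dist(f,O)$ and the distances $\dist(f,g)$, for $g\in L$, that are at most $\dist(f,P_0)$. Here $\dist(f,\emptyset)=\infty$. Scanning $L$ by increasing distance from $f$ shows that there are at most $1+1/\delta$ distinct critical distances in expectation. They are independent of the gaps and overlays.

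Put $f$ into $P$ if one of the following holds:
\begin{itemize}
\item $f\in P_0$;
\item a critical distance of $f$ lies in a gap;
\item a critical distance of $f$ lies in $(a_{i-1},b_i]$ for some $i$ with $\mu_i(f)>1$.
\end{itemize}
Every number lies in at most two of the intervals $(a_{i-1},b_i]$. So $\Pr[f\in P]\le\delta+(1+1/\delta)\cdot3\delta^2\le7\delta$.

Let $q\in A_i$ be an anchor that is not near. Then $i<I$ and $q\notin O'$, so $q\notin P$ and $O(q)\in O'$. Thus the critical distance $\dist(q,O)$ exceeds $a_i$, and hence $b_i$.

Let $D$ be the least distance greater than $a_i$ from $q$ to a center of $L$, or $\infty$ if there is none. Since $P_0\subseteq O'$, we have $\dist(q,P_0)>a_i$. So $D$ is critical or infinite, and $D>b_i$. It follows that $q$ is isolated and that $\dist(q,O')>b_i$. If $D>b_{i+1}$, then $q$ is lonely. Otherwise $\mu_{i+1}(q)=1$, because $q\notin P$. In both cases $q$ is optional, and therefore far.
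\end{proof}

The next lemma restores the number of centers.

\begin{lemma}\label{lem:exact}
If $|L|=|O|=k$, then there is a random aligned set $O'$ of at most $k$ facilities, all of multiplicity $1$, such that $O'_v\le O_v+2\xi_vL_v$ for every client $v$. Here $\xi_v\in\{0,1\}$ and $\Pr[\xi_v=1]\le17\delta$.
\end{lemma}
\begin{proof}
Take $P$ from Lemma~\ref{lem:align}, and let $P'=P\cup\{f\in L:\nu(O(f))>1\}$. By~\eqref{eq:nu}, $\Pr[f\in P']\le8\delta$. For $o\in O$, let $G_o=\{f\in L:O(f)=o\}$, and call $o$ \emph{spare} if $G_o=\emptyset$. Since $|L|=|O|$, the number of spare centers is $s=\sum_{G_o\ne\emptyset}(|G_o|-1)$. Put
\[s'=\sum_{G_o\neq\emptyset}\min\{|G_o\cap P'|,\,|G_o|-1\}.\]
Then $s'\le s$, and $\E\,s'\le8\delta\sum_{|G_o|\ge2}|G_o|\le16\delta s$.

Remove from $O$ the following centers: every non-spare $o$ with $G_o\subseteq P'$, a uniformly random set of $s'$ spare centers, and every spare center of multiplicity more than $1$. Then add $P'$, and call the result $O'$.

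A non-spare $o$ and its group together contribute at most $1+\min\{|G_o\cap P'|,|G_o|-1\}$ centers. Hence $|O'|\le k$. All multiplicities in $O'$ are $1$. For $f\in L\setminus P'$ the center $O(f)$ is not removed, so $O'$ is aligned by Lemma~\ref{lem:align}.

A non-spare center is removed with probability at most $8\delta$, and a spare one with probability at most $17\delta$. Let $\xi_v$ indicate that $O(v)$ is removed. In that case $O'$ still contains $L(v)$ or $O(L(v))$, so $O'_v\le L_v+\dist(L(v),O)\le O_v+2L_v$.
\end{proof}

Let $\lambda=\max_vL_v$, and let $t$ bound the widths of the overlays. We prove the following lemma in Section~\ref{sec:dp}.

\begin{lemma}\label{lem:dp}
In time $n^{O(t+K)}$ one can compute a list of solutions with the following property. Suppose that some feasible plans have total balance $\beta$ and charge sums $Y_v\le8n\lambda$. Then the list contains a set $S$ with
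\[w(S)\le w(L)+\beta\qquad\text{and}\qquad\cost(S)\le(1+\eps)N(Y)+\eps\cost(L).\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:all} and~\ref{thm:k}]
Let $O$ be an optimum solution. Its cost is zero only if it contains all client locations, which is easy to test. So assume $\cost(O)>0$. Call a set \emph{admissible} if its opening cost is at most $(1+\eps)W$ for Theorem~\ref{thm:all}, or if it has at most $k$ centers for Theorem~\ref{thm:k}. Let $L$ be admissible with $\cost(L)\ge\cost(O)$. We claim that with probability at least $1/2$, the list of Lemma~\ref{lem:dp} contains an admissible set $S$ with
\begin{equation}\label{eq:progress}
\cost(S)\le\cost(O)+O(\eps)\cost(L).
\end{equation}

For Theorem~\ref{thm:all}, take $\delta=\eps/30$ and $O'=O\cup P$, with $P$ from Lemma~\ref{lem:align}. This set is aligned, and $O'_v\le O_v$. The quantity $\sum_{o\in O'}\nu(o)w_o-w(O)$ is non-negative, and its expectation is at most $\delta w(O)+7\delta w(L)\le15\delta W$. So it is at most $\eps W$ with probability at least $1/2$.

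For Theorem~\ref{thm:k}, use unit opening costs. We may assume $k\le|F|$, and we pad $L$ and $O$ to size $k$. Take $\delta=\eta/17$, with $\eta$ from Lemma~\ref{lem:noise}, and take $O'$ from Lemma~\ref{lem:exact}. Then $\sum_{o\in O'}\nu(o)\le k$. By Lemma~\ref{lem:noise} and Markov's inequality, $\cost(O')\le\cost(O)+16\eps\cost(L)$ with probability at least $1/2$.

In both cases, apply Lemma~\ref{lem:complete} to $O'$. From $O_v\varphi(1)\le\cost(O)\le\cost(L)\le n\lambda\varphi(1)$ we get $Y_v\le2(O_v+3L_v)\le8n\lambda$. Lemma~\ref{lem:dp} now gives~\eqref{eq:progress}.

Start with a single cheapest facility as $L$. Its cost is at most $2^{O(n)}\cost(O)$. Run a round $O(\log n)$ times independently, and replace $L$ by the best admissible set seen so far. By~\eqref{eq:progress}, after $O(n)$ such replacements we have $\cost(L)\le(1+O(\eps))\cost(O)$ with high probability.

In Theorem~\ref{thm:all}, the numbers $\delta$, $K$ and $t$ are constants. In Theorem~\ref{thm:k}, both $1/\delta$ and $K$ are $(m+1)^{O(1)}$. Each overlay has $\log(r/r_0)=O(K)$. So Lemma~\ref{lem:overlay} gives $t=(m+1)^{O(1)}$ for bounded highway dimension, and bounds $t$ by a function of $m$ for an excluded minor.

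Finally, for \textsc{Min-Norm Facility Location}, try $W=0$ and all powers of $1+\eps$ in the range of possible opening costs.
\end{proof}

\subsection{The dynamic program (proof of Lemma~\ref{lem:dp})}\label{sec:dp}

\subparagraph*{One window.}
The charges of a feasible plan for window $i$ are powers of $1+\eps$ in $[a_{i-1},3c_i]$. There are $O(K)$ such values, and hence $n^{O(K)}$ histograms of charges. For each histogram we compute a feasible plan of least balance.

Define the \emph{value} of a hub $x$ as the least of the following numbers, or $\infty$ if there are none:
\begin{itemize}
\item $\dist(x,f)$, for a bought copy of $f$ whose label contains $x$;
\item $\dist(x,q)+2a_{i-1}$, for a kept anchor $q$ whose home label contains $x$.
\end{itemize}
A hub has $O(n)$ possible values. The values on the home label of $u$ determine $e(u)$.

By duplicating bags, make the tree decomposition rooted and binary, with a separate leaf for each copy whose bag contains the label of that copy. A table entry is indexed by a node, the values of the hubs in its bag, the subset of these hubs whose value is attained at a leaf below the node, and the histogram of the charges made below the node. It stores the least balance.

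At the leaf of a copy of $z$, we decide whether to buy it, if $z\in F$. If it is the home copy of an optional anchor, we also decide whether to keep that anchor. We reject decisions that undercut the value of a hub. At a home copy we then compute $e(z)$, count the charges made at $z$, and test the feasibility conditions that involve $z$. All of this is local, since displaced clients are charged at their dropped anchor.

At an inner node, we require equal values on shared hubs, unite the subsets, and add the histograms and balances. At the topmost bag of a hub, we require its value to be attained or infinite. The bags of a hub form a subtree, so consistent choices correspond exactly to feasible plans. The running time is $n^{O(t+K)}$.

\subparagraph*{Combining the windows.}
As in~\cite{CS}, we enumerate rounded distance profiles. Let $\Theta$ be the set of powers of $1+\eps$ in $[\eps\lambda/n,\,10n\lambda]$. A \emph{target} is a non-increasing function $g$ on $\Theta$ whose values are $0$ or powers of $1+\eps$ between $1$ and $2|C|I$. Both the domain and the range have size $O(\log n)$, so there are $n^{O(1)}$ targets.

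For each target we choose one feasible plan per window, of least total balance, such that for every $\theta\in\Theta$ at most $g(\theta)$ charges are $\theta$ or larger. The ranges $[a_{i-1},3c_i]$ of non-consecutive windows are disjoint. So this is a dynamic program over $i=I,\dots,1$, whose state is the histogram of window $i$ and the number of charges in all higher windows. If a choice exists, we add the solution given by Lemma~\ref{lem:sound} to the list.

\subparagraph*{Bounding the cost.}
Consider the plans in the statement of Lemma~\ref{lem:dp}, and call their charges the \emph{reference charges}. Let $g(\theta)$ be the number of reference charges that are at least $\theta$, rounded up to an allowed value. For this target, the algorithm finds plans of total balance at most $\beta$. So its solution $S$ has $w(S)\le w(L)+\beta$. As $g$ vanishes at the largest element of $\Theta$, all charges of these plans lie below that element.

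Let $y_v$ be the last charge of $v$ in the plans found if this charge belongs to $\Theta$, and $0$ otherwise. By Lemma~\ref{lem:sound}, $S_v\le y_v+\eps\lambda/n$. Since $\lambda\varphi(1)\le\cost(L)$, this gives $\cost(S)\le N(y)+\eps\cost(L)$.

For every $\theta>0$, the number of entries of $y$ above $\theta$ is at most $1+\eps$ times the number of reference charges above $\theta$. The sum of the $\ell$ largest members of a multiset of non-negative numbers equals
\[\int_0^\infty\min\{\ell,\ \text{number of members above }\theta\}\,d\theta .\]
So the $\ell$ largest entries of $y$ sum to at most $1+\eps$ times the $\ell$ largest reference charges. Those charges belong to at most $\ell$ clients, so their sum is at most that of the $\ell$ largest entries of $Y$. By majorization, $N(y)\le(1+\eps)N(Y)$. This proves Lemma~\ref{lem:dp}.\qed

\section{Hardness for graphs of constant highway dimension}\label{sec:hard}

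We reduce from \textsc{Vertex Cover} in graphs of maximum degree $3$. This problem is NP-hard~\cite{GJS}, and so under ETH it cannot be solved in time $2^{s^{o(1)}}$ on $s$ vertices.

Draw such a graph in a box of $\mathbb Z^3$ with a corner at the origin and side length $s^{O(1)}$. Edges become internally disjoint grid paths, each with at least one inner point. Subdividing an edge $2j$ times increases the size of a minimum vertex cover by exactly $j$. It creates $2j$ vertices and $2j+1$ edge midpoints. We choose $j$ for each edge so that these $4j+1$ points fit in order on the inner points of its path, skipping at most three.

The facilities are the vertices of the subdivided graph, and the \emph{sites} are its edge midpoints. Let $k$ be the adjusted bound on the size of the cover. We define a graph $G$ on all grid points of the box, with two kinds of edges:
\begin{itemize}
\item each site is joined to its two facilities by edges of length $1$;
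\item for every \emph{level} $j\ge0$, points of $2^j\mathbb Z^3$ at $\ell_1$-distance $2^j$ are joined by an edge of length $3\cdot1.5^j$.
\end{itemize}
The second kind follows the model of~\cite{AFGW}, in which longer roads are faster. The distance from a site to a facility is $1$ if they are incident, and at least $3$ otherwise.

\begin{lemma}\label{lem:hdhard}
The graph $G$ has constant doubling dimension. For every constant $c$, all shortest paths of length more than $r$ inside a ball of radius $cr$ can be hit by $O(1)$ vertices of that ball.
\end{lemma}
\begin{proof}
Let $\gamma=\log_21.5$. Two points at $\ell_1$-distance $D$ have distance $O(D^\gamma)$ in $G$. To see this, round both down to $2^j\mathbb Z^3$ for $j=1,\dots,\lceil\log_2D\rceil$ in turn, and then connect them. This takes $O(1)$ edges per level.

Conversely, a path of length $\Lambda$ that uses no level above $j$ covers an $\ell_1$-distance of at most $4(4/3)^j\Lambda$. A path of length $O(1.5^j)$ uses only levels up to $j+O(1)$, so it covers an $\ell_1$-distance of $O(2^j)$. Thus distances in $G$ are $\Theta(D^\gamma)$, which implies constant doubling dimension.

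A shortest path that avoids $2^j\mathbb Z^3$ uses only levels below $j$. Its length satisfies $\Lambda=O\big(((4/3)^j\Lambda)^\gamma\big)$. Since $4/3=2^{1-\gamma}$, this means $\Lambda\le A\cdot1.5^j$ for a constant $A$. Given $r$, take the largest $j\ge0$ with $A\cdot1.5^j\le r$, or $j=0$ if there is none. Then $2^j\mathbb Z^3$ hits all shortest paths longer than $r$. A ball of radius $cr$ has $\ell_1$-radius $O(2^j)$, and so it contains $O(1)$ points of this lattice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $M=s^{O(1)}$ be the number of sites. Find the least $j$ with $\pi(N_j)\ge M$, and an $\ell$ with $M\ell\le j$ and $\varphi(M\ell)\le2\varphi(\ell)$. Place $\ell$ clients at each site. If clients remain, enlarge the box, place them all at a new facility at distance at least $3j$ from all sites and other facilities, and increase $k$ by one. Lemma~\ref{lem:hdhard} still applies.

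If the vertex cover exists, then some solution has cost $\varphi(M\ell)\le2\varphi(\ell)$. Suppose that it does not. A solution that omits the new facility has cost at least $3j\varphi(1)\ge3\varphi(\ell)$. Every other solution leaves some site at distance at least $3$, and again has cost at least $3\varphi(\ell)$. So a ratio below $3/2$ decides the instance.

The reduction takes time $(js)^{O(1)}$. Under the first hypothesis of the theorem $j=s^{O(1)}$, which gives NP-hardness. Under the second $j=2^{s^{o(1)}}$, so a quasi-polynomial algorithm would solve \textsc{Vertex Cover} in time $2^{s^{o(1)}}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Abbasi} F.~Abbasi, S.~Banerjee, J.~Byrka, P.~Chalermsook, A.~Gadekar, K.~Khodamoradi, D.~Marx, R.~Sharma, J.~Spoerhase. Parameterized approximation schemes for clustering with general norm objectives. FOCS 2023.
\bibitem{AFGW} I.~Abraham, A.~Fiat, A.~V.~Goldberg, R.~F.~Werneck. Highway dimension, shortest paths, and provably efficient algorithms. SODA 2010.
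\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{BP} R.~Bourneuf, M.~Pilipczuk. Bounding $\eps$-scatter dimension via metric sparsity. SODA 2025.
\bibitem{BSS} J.~Byrka, K.~Sornat, J.~Spoerhase. Constant-factor approximation for ordered $k$-median. STOC 2018.
\bibitem{CS} D.~Chakrabarty, C.~Swamy. Approximation algorithms for minimum norm and ordered optimization problems. STOC 2019.
\bibitem{CCLMST} H.-C.~Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, C.~Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. SODA 2024.
\bibitem{CFS} V.~Cohen-Addad, A.~E.~Feldmann, D.~Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. \emph{J.~ACM}, 2021.
\bibitem{CKSS} V.~Cohen-Addad, Karthik C.~S., D.~Saulpic, C.~Schwiegelshohn. Almost-optimal upper and lower bounds for clustering in low dimensional Euclidean spaces. arXiv:2603.09846, 2026.
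\bibitem{CKM} V.~Cohen-Addad, P.~N.~Klein, C.~Mathieu. Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics. \emph{SIAM J.~Comput.}, 2019.
\bibitem{CPP} V.~Cohen-Addad, M.~Pilipczuk, M.~Pilipczuk. A polynomial-time approximation scheme for facility location on planar graphs. FOCS 2019.
\bibitem{Dvorak} Z.~Dvo\v r\'ak. Thin graph classes and polynomial-time approximation schemes. SODA 2018.
\bibitem{Feldmann} A.~E.~Feldmann. Fixed-parameter approximations for $k$-center problems in low highway dimension graphs. \emph{Algorithmica}, 2019.
\bibitem{FF} A.~E.~Feldmann, A.~Filtser. Highway dimension: a metric view. \emph{TheoretiCS}, 2026. arXiv:2412.20490.
\bibitem{FFKP} A.~E.~Feldmann, W.~S.~Fung, J.~K\"onemann, I.~Post. A $(1+\eps)$-embedding of low highway dimension graphs into bounded treewidth graphs. \emph{SIAM J.~Comput.}, 2018.
\bibitem{FS} A.~E.~Feldmann, D.~Saulpic. Polynomial time approximation schemes for clustering in low highway dimension graphs. \emph{J.~Comput.\ Syst.\ Sci.}, 2021. arXiv:2006.12897.
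\bibitem{FL} A.~Filtser, H.~Le. Clan embeddings into trees, and low treewidth graphs. STOC 2021.
\bibitem{FKS} E.~Fox-Epstein, P.~N.~Klein, A.~Schild. Embedding planar graphs into low-treewidth graphs with applications to efficient approximation schemes for metric problems. SODA 2019.
\bibitem{FRS} Z.~Friggstad, M.~Rezapour, M.~R.~Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. \emph{SIAM J.~Comput.}, 2019.
\bibitem{GJS} M.~R.~Garey, D.~S.~Johnson, L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret.\ Comput.\ Sci.}, 1976.
\end{thebibliography}

\end{document}
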